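\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{question}[lemma]{Question}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
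\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\rprod}{{\textstyle\prod'_i}\,}

\begin{document}

\title{Postnikov completeness beyond replete topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hypercomplete $\infty$-topos of a topos is Postnikov complete if and only if the repleteness axiom holds for towers whose connectivity tends to infinity. We deduce a local criterion that contains the theorems of Mondal--Reinecke and Anel--Barton. The analogous axiom for products implies that every object is the limit of its Postnikov tower. We construct countable topological spaces showing that it does not imply Postnikov completeness, even when the derived category is left complete. In particular, convergence of Postnikov towers does not imply Postnikov completeness.
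\end{abstract}

\maketitle

\section{Introduction}

A $1$-topos $\cX$ is \emph{replete} if $\lim F_n\to F_0$ is surjective for every tower of surjections $\dotsb\to F_1\to F_0$ in $\cX$. Bhatt and Scholze isolated this property in their work on the pro-\'etale site. They asked whether it forces Postnikov towers to converge in the hypercomplete $\infty$-topos $\Shv_\infty(\cX)^\wedge$ \cite[Qn.~3.1.12]{BS}. Their question can be read in two ways.

\begin{definition}
Let $\cC$ be an $\infty$-topos. A \emph{Postnikov pretower} is a tower $(X_n)_{n\ge0}$ in which each map $X_{n+1}\to X_n$ is an $n$-truncation. These form an $\infty$-category $\Post(\cC)$, and $X\mapsto(\tau_{\le n}X)_n$ defines a functor $\tau\colon\cC\to\Post(\cC)$ with right adjoint $\lim$. We say that \emph{Postnikov towers converge} in $\cC$ if $\tau$ is fully faithful, that is, if $X\simeq\lim\tau_{\le n}X$ for all $X$. We say that $\cC$ is \emph{Postnikov complete} if $\tau$ is an equivalence.
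\end{definition}

Mondal and Reinecke answered the stronger form of the question: if $\cX$ is replete, then $\Shv_\infty(\cX)^\wedge$ is Postnikov complete \cite[Thm.~A]{MR}. Anel and Barton weakened the hypothesis. They say that an $\infty$-topos $\cC$ satisfies $\CC_d$ if countable products of $d$-connective maps are surjective, and they prove that $\CC_d$ for one finite $d$ makes $\cC^\wedge$ Postnikov complete \cite[Thm.~1.1]{AB}. They also observe that their condition is not necessary. Older criteria assume bounds on homotopy or cohomological dimension; see \cite[Prop.~7.2.1.10]{HTT} and \cite{Jar,MV,CM}. This leaves the following problem.

\begin{question}\label{question}
For which $1$-topoi $\cX$ is $\Shv_\infty(\cX)^\wedge$ Postnikov complete? Is it enough that Postnikov towers converge, or that the derived category $D(\cX)$ of abelian sheaves is left complete?
\end{question}

Whether convergence implies completeness is recorded as unknown, even for arbitrary $\infty$-topoi, by Haine \cite[Warn.~1.23]{Hai} and by Nikolaus and P\"utzst\"uck \cite[\S~2]{NP}. We answer all parts of Question~\ref{question}, using the following notions.

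\begin{definition}
A tower $(X_n)_{n\ge0}$ in an $\infty$-topos $\cC$ is \emph{Cauchy} if its transition maps are surjections whose connectivity tends to infinity. We call $\cC$ \emph{asymptotically replete} if $\lim X_n\to X_0$ is surjective for every Cauchy tower.
\end{definition}

\begin{maintheorem}\label{thmA}
Let $\cX$ be a $1$-topos and $\cC=\Shv_\infty(\cX)^\wedge$. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\cC$ is Postnikov complete.
\item $\cC$ is asymptotically replete.
\item For every Postnikov pretower $(X_n)$, the map $\lim X_n\to X_0$ is surjective.
\item The functor $\tau\colon\cC\to\Post(\cC)$ is essentially surjective.
\end{enumerate}
Conditions {\upshape(a)} and {\upshape(b)} are equivalent for every hypercomplete $\infty$-topos.
\end{maintheorem}

Conditions on products are often easier to check than conditions on towers. We weaken $\CC_d$ in two ways: by letting $d$ depend on the object, and by letting it grow with the factor.

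\begin{definition}
Let $\cC$ be an $\infty$-topos.
\begin{enumerate}
\item Let $d\ge0$. A class $\cB$ of objects of $\cC$ is a \emph{$d$-choice class} if the following holds. Given $U\in\cB$, a surjection $Y\to U$, and countably many truncated $d$-connective maps $Y_n\to U$, there is a covering family $\{V_i\to U\}$ with $V_i\in\cB$ such that each $V_i\to U$ lifts to $Y$ and to every $Y_n$.
\item We say that $\cC$ satisfies \emph{asymptotic countable choice} if, for every sequence of surjections $Y_n\to U$ whose connectivity tends to infinity, the product of the $Y_n$ in $\cC_{/U}$ surjects onto $U$.
\end{enumerate}
\end{definition}

\begin{maintheorem}\label{thmB}
Let $\cC$ be an $\infty$-topos.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Suppose that every object of $\cC$ is covered by objects each of which lies in a $d$-choice class for some $d$. Then $\cC^\wedge$ is Postnikov complete.
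\item If $\cC$ satisfies asymptotic countable choice, then Postnikov towers converge in $\cC^\wedge$.
\end{enumerate}
\end{maintheorem}

Part (1) contains the theorems of \cite{MR} and \cite{AB}, as well as the criterion by cohomological dimension (Example~\ref{examples}). Asymptotic countable choice is necessary for Postnikov completeness, by Theorem~\ref{thmA} applied to the tower of partial products. It is natural to expect that it is also sufficient. Our last theorem shows that it is not, and that the natural abelian conditions do not suffice either.

\begin{maintheorem}\label{thmC}
There are countable topological spaces $T_1,T_2,T_3$ such that no $\Shv_\infty(T_i)^\wedge$ is Postnikov complete and the following hold.
\begin{enumerate}[label=\upshape(\arabic*)]
\item For $i=1,2$, the $\infty$-topos $\Shv_\infty(T_i)^\wedge$ satisfies asymptotic countable choice. Every object of $\Shv_\infty(T_i)^\wedge$ and of $D(T_i)$ is the limit of its Postnikov tower.
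\item $D(T_1)$ is not left complete, whereas $D(T_2)$ is left complete.
\item The derived functors of products of abelian sheaves on $T_3$ vanish in degrees greater than $4$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Thus, for $\Shv_\infty(\cX)^\wedge$, the functor $\tau$ is an equivalence as soon as it is essentially surjective, but it can be fully faithful without being an equivalence. Theorem~\ref{thmC} also shows that the constant $d$ in the theorem of Anel--Barton cannot be replaced by a sequence tending to infinity, however slowly. Nor can $\CC_d$ be replaced in general by its abelian analogue, the axiom AB4*-$d$ of \cite{Roos}.
\end{remark}

We now describe the proofs and their sources. Those of Theorems~\ref{thmA} and~\ref{thmB} are short. Lurie already characterizes Postnikov completeness by the behavior of all truncations of limits of highly connected towers \cite[Rem.~5.5.6.27]{HTT}; see also \cite[\S~2]{NP}. The point of Theorem~\ref{thmA} is that surjectivity on $\pi_0$ is enough. The passage to diagonals and the use of choice axioms to control towers follow \cite{AB}.

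Most of the work goes into Theorem~\ref{thmC}. We place two copies of a finite poset at each node of the tree of finite sequences of natural numbers. The topology is a variant of that of the Arhangel'ski\u\i--Franklin space \cite{AF}: every branch that stays in a basic open set eventually enters a full subtree. Full subtrees have finite homotopy dimension, so only finitely many factors of a product cause trouble there, and well-founded induction gives asymptotic countable choice. A tower, on the other hand, can present a new obstruction at every depth. Well-founded trees play a similar role in Jensen's separation of countable from dependent choice \cite[\S~8.2]{Jech}. For $T_2$ and $T_3$ we make the obstruction invisible to cohomology and detect it in mod $2$ $K$-theory. This idea is taken from Dranishnikov's solution of the Alexandroff problem \cite{Dra}.

\section{Towers and products in $\infty$-topoi}

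In this section we reduce statements about the connectivity of a limit to statements about surjectivity.

\begin{notation}
We write $\cS$ for the $\infty$-category of spaces, and ``surjective'' means ``effective epimorphism''. Connectivity is as in \cite[Def.~6.5.1.10]{HTT}, so the $0$-connective maps are the surjections. A map is \emph{truncated} if it is $m$-truncated for some $m$. We use the following facts from \cite[\S~6.5.1, Prop.~7.2.1.14]{HTT}.
\begin{itemize}
\item The $k$-connective maps are stable under composition and base change.
\item A surjection is $(k+1)$-connective if and only if its diagonal is $k$-connective.
\item The map $X\to\tau_{\le k}X$ is $(k+1)$-connective, and $\tau_{\le k}$ inverts $(k+1)$-connective maps.
\item A map is surjective if and only if it is surjective on $\pi_0=\tau_{\le0}$.
\end{itemize}
We identify $D(\cX)$ with the $\infty$-category of hypersheaves with values in $D(\ZZ)$, graded homologically. It is \emph{left complete} if $D(\cX)\to\lim_nD(\cX)_{\le n}$ is an equivalence \cite[\S~1.2.1]{HA}.
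\end{notation}

\begin{lemma}\label{formal}
Let $(Y_n)$ be a tower in $\cC_{/U}$ with limit $L$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Put $D_n=L\times_{Y_n}L$. Then $\lim D_n\to L\times_UL$ is the diagonal of $L\to U$. The maps $D_{n+1}\to D_n$ and $D_n\to L\times_UL$ are base changes of the diagonals of $Y_{n+1}\to Y_n$ and $Y_n\to U$, respectively.
\item Suppose given sections $y_n\colon U\to Y_n$. Let $E_n\to U$ be the object of paths from $y_n$ to the image of $y_{n+1}$; it is a base change of the diagonal of $Y_n\to U$. If every $E_n\to U$ has a section, then so does $L\to U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by commuting limits. Part (2) holds because $L$ is the equalizer of the identity and the shift on the product of the $Y_n$ in $\cC_{/U}$.
\end{proof}

\begin{proposition}\label{towers}
Let $\cC$ be an $\infty$-topos. Suppose that $\lim X_n\to X_0$ is surjective for every Cauchy tower with truncated transition maps. Then $\cC^\wedge$ is Postnikov complete.
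\end{proposition}

\begin{proof}
We claim that if all transition maps of such a tower are $k$-connective, then $L=\lim X_n\to X_0$ is $k$-connective. For $k=0$ this is the hypothesis. Let $k\ge1$. By Lemma~\ref{formal}(1), the objects $L\times_{X_n}L$ form a Cauchy tower with truncated $(k-1)$-connective transition maps. By induction, the diagonal $L\to L\times_{X_0}L$ is $(k-1)$-connective. Since $L\to X_0$ is surjective, the claim follows.

Now let $(X_n)$ be a Postnikov pretower. The claim, applied to $(X_m)_{m\ge n}$, shows that $\lim X_m\to X_n$ is $(n+1)$-connective, hence an $n$-truncation. The subcategory $\cC^\wedge\subseteq\cC$ contains the truncated objects and is closed under limits. Hence the counit of the adjunction $\tau\dashv\lim$ for $\cC^\wedge$ is an equivalence. It follows that the unit $X\to\lim\tau_{\le n}X$ induces an equivalence on every truncation. It is therefore an equivalence for $X\in\cC^\wedge$.
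\end{proof}

\begin{proposition}\label{products}
Suppose that $\cC$ satisfies asymptotic countable choice. Let $(Y_n)$ be a tower in $\cC_{/U}$ such that the connectivity of $Y_n\to U$ tends to infinity. Then $L=\lim Y_n\to U$ is $\infty$-connective.
\end{proposition}

\begin{proof}
After discarding finitely many terms, every $Y_n\to U$ is $1$-connective. The product $U'$ of the $Y_n$ over $U$ surjects onto $U$, and over $U'$ we have tautological sections $y_n$. The associated path objects $E_n\to U'$ are surjections whose connectivity tends to infinity. So their product $U''$ over $U'$ surjects onto $U'$. By Lemma~\ref{formal}(2), the surjection $U''\to U$ factors through $L$. Thus $L\to U$ is surjective.

Suppose we know that $L\to U$ is $k$-connective for all towers as in the statement. By Lemma~\ref{formal}(1), this applies to the tower $(D_n)$ over $L\times_UL$. So the diagonal of $L\to U$ is $k$-connective, and $L\to U$ is $(k+1)$-connective.
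\end{proof}

\section{Criteria for Postnikov completeness}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We begin with an observation. Let $(X_n)$ be a Cauchy tower in which each $X_n$ is the limit of its Postnikov tower. For fixed $k$, the tower $(\tau_{\le k}X_n)_n$ is eventually constant. Its limits $P_k$ form a Postnikov pretower, and
\begin{equation}\label{swap}
\lim_nX_n\simeq\lim_n\lim_k\tau_{\le k}X_n\simeq\lim_kP_k.
\end{equation}
Moreover, $P_0=\pi_0X_n$ for large $n$, and this surjects onto $\pi_0X_0$. Hence (c) implies that $\lim X_n\to X_0$ is surjective.

Clearly (a) implies (d). If $(X_n)=\tau(X)$, then the surjection $X\to X_0$ factors through $\lim X_n$, so (d) implies (c). By the observation, (a) therefore implies (b). Proposition~\ref{towers} shows that (b) implies (a). So far we have only used that $\cC$ is hypercomplete.

Finally, assume (c), and let $(X_n)$ be a Cauchy tower with truncated transition maps. Since $\cC=\Shv_\infty(\cX)^\wedge$, there is a surjection $U\to X_0$ with $U$ discrete. The objects $U\times_{X_0}X_n$ are truncated, so the observation shows that their limit surjects onto $U$. Hence $\lim X_n\to X_0$ is surjective, and Proposition~\ref{towers} gives (a).
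\end{proof}

\begin{remark}
Condition (b) is the repleteness axiom for $\cX$, restricted to a class of towers. Indeed, $\cC$ is presented by the injective model structure on simplicial objects of $\cX$ (\cite{Jar}, \cite[Prop.~6.5.2.14]{HTT}). Every tower in $\cC$ is represented by a tower of fibrations between fibrant objects, and the strict limit of such a tower is its homotopy limit. A fibration is surjective in $\cC$ exactly when it is surjective on vertices. So (b) says that $\lim F_n\to F_0$ is surjective whenever $(F_n)$ is the tower of vertices of such a representative of a Cauchy tower.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) We check the hypothesis of Proposition~\ref{towers}. Let $(X_n)$ be a Cauchy tower with truncated transition maps, and let $U\to X_0$ be a map from a member of a $d$-choice class $\cB$. It suffices to cover $U$ by objects over which this map lifts to $\lim X_n$. In doing so, we may finitely often replace $U$ by the members of a covering family in $\cB$.

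Choose $m$ such that $X_{n+1}\to X_n$ is $(d+1)$-connective for $n\ge m$. After a first replacement, $U\to X_0$ lifts to $X_m$. For $n\ge m$, the maps $Y_n=U\times_{X_m}X_n\to U$ are truncated and $(d+1)$-connective. After a second replacement, they all have sections. The associated path objects $E_n\to U$ are truncated and $d$-connective. After a third replacement, these also have sections, and Lemma~\ref{formal}(2) gives the lift.

(2) Let $X\in\cC^\wedge$ and $U=\lim\tau_{\le n}X$. The map $Y_n=U\times_{\tau_{\le n}X}X\to U$ is $(n+1)$-connective, and $\lim Y_n\simeq X$. By Proposition~\ref{products}, $X\to U$ is an $\infty$-connective map between hypercomplete objects, hence an equivalence.
\end{proof}

\begin{example}\label{examples}
Theorem~\ref{thmB}(1) applies in the following situations.
\begin{enumerate}
\item If $\cX$ is replete, the discrete objects of $\Shv_\infty(\cX)$ form a $0$-choice class. Indeed, cover $Y$ and the $Y_n$ by discrete objects, and take the limit of the partial products of these over $U$. This recovers \cite[Thm.~A]{MR}.
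\item If $\cC$ satisfies $\CC_d$, then the class of all objects is a $d$-choice class. This recovers \cite[Thm.~1.1]{AB}.
\item Let $d\ge2$. Let $\cB$ be a class of objects of cohomological dimension $\le d$ such that every surjection onto a member of $\cB$ is refined by a covering family in $\cB$. Then $\cB$ is a $d$-choice class, because truncated $d$-connective maps to its members have sections \cite[Prop.~7.2.2.29]{HTT}. Different values of $d$ may be used for different classes. For instance, the theorem applies to sheaves on $\coprod_d[0,1]^d$, where every $\CC_d$ with $d$ finite fails \cite[\S~2.2]{AB}.
\end{enumerate}
\end{example}

\section{Convergence without completeness}

The rest of the paper is devoted to Theorem~\ref{thmC}. From now on, all sheaves are hypercomplete. Thus equivalences, surjections and connectivity can be tested on stalks.

\subsection{A space attached to a tower of finite posets}

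We give a finite poset $K$ the topology whose open sets are the upward closed subsets. We write $O_a=\{b\in K: b\ge a\}$, and $BK$ for the classifying space of $K$. A sheaf $F$ on $K$ is the same as a functor $a\mapsto F(O_a)$ from $K$ to $\cS$, and $F(O)=\lim_{a\in O}F(O_a)$. This is a finite limit, so it commutes with filtered colimits. If the nerve of $O$ has dimension $\le d$, then by obstruction theory $\lim_O$ takes objectwise $(k+d)$-connective maps to $k$-connective maps.

\begin{construction}\label{space}
Let $\dotsb\xrightarrow{r}K_1\xrightarrow{r}K_0=\{*\}$ be a tower of nonempty finite posets and monotone maps. A \emph{node} is a finite sequence $t$ of natural numbers. We write $|t|$ for its length, and $ti$ for the node obtained by appending $i\in\NN$.

For each node $t$, take two copies $P_t=\{p(t,a)\}$ and $Q_t=\{q(t,a)\}$ of the set $K_{|t|}$. Let $T$ be the disjoint union of all $P_t$ and $Q_t$; it is countable. Let $C_t$ be the union of the $P_u\cup Q_u$ over all nodes $u$ extending $t$, including $t$ itself. The maps $r$ define a projection $\rho_t\colon C_t\to K_{|t|}$.

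Let $(\cN_t)_t$ be the smallest system of families of subsets of $T$ such that:
\begin{enumerate}[(i)]
\item $C_t\in\cN_t$;
\item if $m\in\NN$ and $N_i\in\cN_{ti}$ for all $i\ge m$, then $P_t\cup\bigcup_{i\ge m}N_i\in\cN_t$.
\end{enumerate}
Induction on this definition gives the following properties of $N\in\cN_t$.
\begin{itemize}
\item We have $P_t\subseteq N\subseteq C_t$, and $N$ meets $Q_t$ only if $N=C_t$.
\item $N$ contains $C_u$ for some node $u$.
\item If $N'\in\cN_t$, then $N\cap N'\in\cN_t$.
\item If $u$ extends $t$, then $N\cap C_u$ is empty or belongs to $\cN_u$.
\end{itemize}
For $N\in\cN_t$ and an open subset $O\subseteq K_{|t|}$, put $N[O]=N\cap\rho_t^{-1}(O)$. By the last two properties, these sets are closed under finite intersections. We give $T$ the topology for which they form a basis.
\end{construction}

The sets $N[O_a]$ with $N\in\cN_t$ form a neighborhood basis of $p(t,a)$, and $C_t[O_a]$ is the smallest neighborhood of $q(t,a)$. The maps $\rho_t$ are continuous, and $Q_t$ is homeomorphic to $K_{|t|}$. Note also that the sets of type (ii) are cofinal in $\cN_t$, since $C_t\setminus Q_t$ is one of them.

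\begin{notation}
Let $W\subseteq T$ be open. A \emph{chart} of $W$ is a pair $(t,O)$, with $O\subseteq K_{|t|}$ open, such that $N[O]\subseteq W$ for some $N\in\cN_t$. The chart is \emph{full} if $C_t[O]\subseteq W$. We always write $O'=r^{-1}(O)\subseteq K_{|t|+1}$. For a sheaf $Y$ on $W$, put
\[ Y\langle t,O\rangle=\colim_{N\in\cN_t,\ N[O]\subseteq W}Y(N[O]). \]
The stalks of $Y$ at the points $p(t,a)$ form a functor $Y^p\colon O\to\cS$. For a full chart, the stalks at the points $q(t,a)$ form a functor $Y^q\colon O\to\cS$, with a natural map $Y^q\to Y^p$. Since $Y(N[O])=\lim_{a\in O}Y(N[O_a])$, we have
\begin{equation}\label{stalks}
Y\langle t,O\rangle\simeq\lim_OY^p,\qquad Y(C_t[O])\simeq\lim_OY^q.
\end{equation}
For spaces $A_i$ defined for all large $i$, we write $\rprod A_i=\colim_m\prod_{i\ge m}A_i$.
\end{notation}

\begin{lemma}\label{glue}
Let $N=P_t\cup\bigcup_{i\ge m}N_i$ be of type {\upshape(ii)}, and suppose that $N[O]\subseteq W$. For every sheaf $Y$ on $W$, there is a natural equivalence
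\[ Y(N[O])\simeq Y\langle t,O\rangle\times_{\rprod Y\langle ti,O'\rangle}\prod_{i\ge m}Y(N_i[O']). \]
The map $Y\langle t,O\rangle\to\rprod Y\langle ti,O'\rangle$ does not depend on $N$.
\end{lemma}

\begin{proof}
Let $N'=P_t\cup\bigcup_{i\ge m'}N_i'$ be of type (ii) and contained in $N$. Then $N[O]$ is the union of the open sets $N'[O]$ and $\coprod_{i\ge m}N_i[O']$, whose intersection is $\coprod_{i\ge m'}N_i'[O']$. Hence
\[ Y(N[O])\simeq Y(N'[O])\times_{\prod_{i\ge m'}Y(N_i'[O'])}\prod_{i\ge m}Y(N_i[O']). \]
Now take the filtered colimit over $N'$. The sets $N_i'$ vary independently of one another, and products distribute over filtered colimits in $\cS$. So the colimit of $\prod_{i\ge m'}Y(N_i'[O'])$ is $\rprod Y\langle ti,O'\rangle$.
\end{proof}

\subsection{Products and towers on $T$}

Let $(Z_n)$ be a Cauchy tower of sheaves on an open set $W\subseteq T$, with limit $Z$. We call a chart $(t,O)$ \emph{good} if the map
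\[ Z\langle t,O\rangle\longrightarrow\lim_nZ_n\langle t,O\rangle \]
is surjective on $\pi_0$. The next proposition is the key property of $T$.

\begin{proposition}\label{induction}
If every full chart of $W$ is good, then $Z\to Z_0$ is surjective.
\end{proposition}

\begin{proof}
We first show that every chart is good. More precisely, we prove by induction on the definition of $N\in\cN_t$ that $(t,O)$ is good whenever $N[O]\subseteq W$. For $N=C_t$ this is the hypothesis. So let $N=P_t\cup\bigcup_{i\ge m}N_i$. By induction, $(ti,O')$ is good for all $i\ge m$.

By \eqref{stalks}, the connectivity of $Z_{n+1}\langle ti,O'\rangle\to Z_n\langle ti,O'\rangle$ tends to infinity with $n$. It does so \emph{uniformly in $i$}, because the poset $O'$ does not depend on $i$. It follows that
\begin{equation}\label{uniform}
\rprod\lim_nZ_n\langle ti,O'\rangle\longrightarrow\lim_n\rprod Z_n\langle ti,O'\rangle
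\end{equation}
is an equivalence: for any $k$ and all large $n$, both sides map $k$-connectively to $\rprod Z_n\langle ti,O'\rangle$.

Let $z$ be a point of $\lim_nZ_n\langle t,O\rangle$. Its image in the target of \eqref{uniform} is represented by points $z_i\in\lim_nZ_n\langle ti,O'\rangle$, for all $i$ beyond some $m'\ge m$. Since $(ti,O')$ is good, $z_i$ lifts to $Z(N_i'[O'])$ for some $N_i'\subseteq N_i$ in $\cN_{ti}$. Put $N'=P_t\cup\bigcup_{i\ge m'}N_i'$. Applying Lemma~\ref{glue} to each $Z_n$ and passing to the limit gives
\[ Z(N'[O])\simeq\lim_nZ_n\langle t,O\rangle\times_{\lim_n\rprod Z_n\langle ti,O'\rangle}\prod_{i\ge m'}Z(N_i'[O']). \]
We have just found a point of the right-hand side lying over $z$. So $(t,O)$ is good.

We can now check surjectivity on stalks. Let $y\in W$. The map $Z_y\to\lim_n(Z_n)_y$ is surjective on $\pi_0$. For $y=p(t,a)$ this says that $(t,O_a)$ is good, and for $y=q(t,a)$ it holds because $y$ has a smallest neighborhood. The map $\lim_n(Z_n)_y\to(Z_0)_y$ is also surjective, since the $(Z_n)_y$ form a tower of surjections of spaces.
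\end{proof}

\begin{corollary}\label{acc}
The $\infty$-topos $\Shv_\infty(T)^\wedge$ satisfies asymptotic countable choice. Every object of $\Shv_\infty(T)^\wedge$ and of $D(T)$ is the limit of its Postnikov tower.
\end{corollary}

\begin{proof}
Let $Y_k\to U$ be surjections whose connectivity tends to infinity. The assertion is local on $U$, so we may assume that $U$ is an open set $W\subseteq T$. Working with sheaves on $W$, consider the Cauchy tower $Z_n=\prod_{k<n}Y_k$. By Proposition~\ref{induction}, it suffices to show that each full chart $(t,O)$ is good.

Let $(y_k)$ be a point of $\lim_nZ_n\langle t,O\rangle=\prod_kY_k\langle t,O\rangle$. By \eqref{stalks}, there is a $k_0$ such that $Y_k(C_t[O])$ and $Y_k\langle t,O\rangle$ are nonempty and connected for all $k\ge k_0$. For these $k$, the point $y_k$ lifts to $Y_k(C_t[O])$. The finitely many remaining $y_k$ lift to $Y_k(N[O])$ for a common $N\in\cN_t$. Hence $(y_k)$ lifts to $\prod_kY_k(N[O])$, as required.

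Convergence in $\Shv_\infty(T)^\wedge$ now follows from Theorem~\ref{thmB}(2). For $M\in D(T)$, apply this to the sheaves $\Omega^\infty(M[k])$ for all $k$.
\end{proof}

Next we construct a Cauchy tower whose limit is too small. Suppose given a complex line bundle $L_j$ on $BK_j$ for each $j\ge1$. Let $V_j$ be the sum of the pullbacks of $L_1,\dots,L_j$ to $BK_j$.

\begin{proposition}\label{obstruction}
If no $V_j$ has a nowhere vanishing section, then $\Shv_\infty(T)^\wedge$ is not Postnikov complete. If moreover all Euler classes $e(V_j)\in H^{2j}(BK_j,\ZZ)$ are nonzero, then $D(T)$ is not left complete.
\end{proposition}

\begin{proof}
The circle bundle of $L_j$ defines a locally constant sheaf on $K_j$. Pull it back to the open set $T^{(j)}=\coprod_{|t|=j}C_t$, and let $E_j$ be the extension of the result to $T$ with empty stalks outside $T^{(j)}$. Write $A*B$ for the join, that is, the pushout of $A\leftarrow A\times B\to B$. Joins commute with pullback of sheaves. Put
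\[ X=\colim_j\,(E_1*\dots*E_j). \]
For $|t|=j$, the restriction of $X$ to $Q_t\cong K_j$ is the locally constant sheaf given by the sphere bundle $S(V_j)$. It has stalks $S^{2j-1}$ and no global section.

The set $W_n=T\setminus\bigcup_{|t|\le n}Q_t$ belongs to $\cN_\varnothing$, so it is open. We view it as a subobject of the final sheaf and put $Z_n=W_n*X$. The inclusions $W_{n+1}\subseteq W_n$ make $(Z_n)$ a tower. The map $Z_{n+1}\to Z_n$ is an equivalence on all stalks, except at the points of $Q_t$ with $|t|=n+1$, where it is $S^{2n+1}\to *$. So the tower is Cauchy.

Let $x=p(\varnothing,*)$. Every $Z_n$ has contractible stalk at $x$. On the other hand, every neighborhood of $x$ contains some $Q_t$, and the restriction of $Z_{|t|}$ to $Q_t$ is $S(V_{|t|})$. Hence $\lim Z_n$ has empty stalk at $x$. By Theorem~\ref{thmA}, $\Shv_\infty(T)^\wedge$ is not Postnikov complete.

Suppose that $D(T)$ is left complete, and consider the sheaves of chains $M_n=\ZZ[Z_n]$. For each $k$, the tower $(\tau_{\le k}M_n)_n$ is eventually constant. As in \eqref{swap}, it follows that $\pi_0\lim M_n=\pi_0M_n$ for large $n$. So on some neighborhood of $x$, the complex $\lim M_n$ has a section whose image under the augmentation to $\ZZ$ is $1$. Restrict it to a set $Q_t$ in this neighborhood, and put $j=|t|$. We obtain a section of $\ZZ[S(V_j)]\to\ZZ$ over $K_j$. Hence the map $\ZZ\to\ZZ[2j]$ to the cofiber is zero. This map is $e(V_j)$.
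\end{proof}

Corollary~\ref{acc} and Proposition~\ref{obstruction} already separate convergence from completeness: one takes $BK_j=(S^2)^j$. The next subsection is needed only for $T_2$ and $T_3$.

\subsection{Hiding the obstruction from cohomology}

\begin{definition}
A monotone map $r\colon K'\to K$ of finite posets is \emph{erasing} if, for every open $O\subseteq K$ and every functor $A\colon O\to D(\ZZ)_{\ge4}$, the map $\pi_0\lim_OA\to\pi_0\lim_{r^{-1}(O)}r^*A$ is zero.
\end{definition}

Let $h_*$ denote complex $K$-homology with coefficients in $\ZZ/2$. We use the following theorem of Anderson and Hodgkin \cite{AH}: for a finitely generated free abelian group $G$, the map $K(G,3)\to *$ induces an isomorphism on $h_*$.

\begin{lemma}\label{erase}
Let $K$ be a finite poset and $z\in h_0(BK)$. There are an erasing map $r\colon K'\to K$ and a class $z'\in h_0(BK')$ with $r_*z'=z$.
\end{lemma}

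\begin{proof}
Fix an open set $O\subseteq K$. Choose a resolution $F_\bullet\to\ZZ$ of the constant functor on $O$ by finite sums of the projective functors $\ZZ[\mathrm{Hom}(a,-)]$. Let $F_{\le3}$ be the subcomplex in degrees $\le3$. The cofiber of $F_{\le3}\to\ZZ$ is a map $c_O\colon\ZZ\to G_O[4]$, where $G_O=\ker(F_3\to F_2)$ has finitely generated free values. If $A$ takes values in $D(\ZZ)_{\ge4}$, then every map $F_{\le3}\to A$ is null, so every map $\ZZ\to A$ factors through $c_O$. Thus $r$ is erasing as soon as $r^*c_O=0$ for all $O$.

Let $\Gamma_O\colon O\to\cS$ send $a$ to the space of nullhomotopies of $c_O$ at $a$. This space is equivalent to $K(G_O(a),3)$. A section of $r^*\Gamma_O$ over $r^{-1}(O)$ is a nullhomotopy of $r^*c_O$.

Let $S$ be the poset of nonempty chains in $K$, ordered by reverse inclusion. The monotone map $\min\colon S\to K$ is a weak homotopy equivalence by Quillen's Theorem~A, because the preimage of $O_a$ is the barycentric subdivision of $O_a$. Define a functor $\widetilde\Gamma_O\colon S\to\cS$ by
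\[ \widetilde\Gamma_O(\sigma)=\begin{cases}\Gamma_O(\min(\sigma\cap O))&\text{if }\sigma\cap O\ne\varnothing,\\ *&\text{otherwise.}\end{cases} \]
Over $\min^{-1}(O)$ it is the pullback of $\Gamma_O$. Let $\Gamma$ be the product of the finitely many $\widetilde\Gamma_O$, and let $\mathcal E\to S$ be the left fibration classified by $\Gamma$. The values of $\Gamma$ have the form $K(G,3)$ with $G$ finitely generated free. Hence $B\mathcal E\simeq\colim\Gamma\to BS\simeq BK$ induces an isomorphism on $h_*$.

Every simplicial set receives a weak homotopy equivalence from the nerve of a poset \cite[Var.~4.2.3.15]{HTT}. Choose such a map $R\to\mathcal E$. Then $z$ lifts to $h_0(BR)$, and hence to $h_0(BK')$ for a finite subposet $K'\subseteq R$. Let $r$ be the composite $K'\to\mathcal E\to S\to K$. By construction, the pullback of $\Gamma$ to $K'$ has a section. So $r^*\Gamma_O$ has a section for every $O$.
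\end{proof}

\begin{proposition}\label{leftcomplete}
In Construction~\ref{space}, suppose that each $r\colon K_{j+1}\to K_j$ is a composite of two erasing maps. Then $D(T)$ is left complete.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $(M_n)$ be a tower in $D(T)$ such that the objects $\fib(M_{n+1}\to M_n)$ are connective, with connectivity tending to infinity. We claim that $\pi_0\lim M_n\to\pi_0M_0$ is surjective.

The transition maps are surjective on $\pi_0$. So we may discard finitely many terms and assume that all these fibers lie in $D(T)_{\ge4}$. Let $s$ be a section of $\Omega^\infty M_0$ over an open set $W$, and let $Z_n$ be the fiber of $\Omega^\infty M_n\to\Omega^\infty M_0$ over $s$. Then $(Z_n)$ is a Cauchy tower on $W$. By Proposition~\ref{induction}, it suffices to show that every full chart $(t,O)$ is good.

Let $Y$ be any sheaf on $W$. For $N\in\cN_t$ put $N_i=N\cap C_{ti}$. For $b\in O'$ we have $N_i[O_b]\subseteq N[O_{r(b)}]$. So the restriction map $Y(N[O])\to\prod_iY(N_i[O'])$ factors through $\lim_{b\in O'}Y(N[O_{r(b)}])$, naturally in $N$ and $Y$. Comparing the case $N=C_t$ with the colimit over all $N$, we obtain a natural commutative diagram
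\[ \begin{tikzcd}
\lim_OY^p\ar[r]\ar[d,"\simeq"]&\lim_{O'}r^*Y^p\ar[d]&\lim_{O'}r^*Y^q\ar[l]\ar[d]\\
Y\langle t,O\rangle\ar[r]&\rprod Y\langle ti,O'\rangle&\prod_iY(C_{ti}[O']).\ar[l]
\end{tikzcd} \]
By Lemma~\ref{glue}, the pullback of the lower row is $Y(N[O])$ for $N=C_t\setminus Q_t$. Apply this to $Y=Z_n$ and pass to the limit. Writing $\widehat Z^\epsilon=\lim_nZ_n^\epsilon$ for $\epsilon\in\{p,q\}$, we get a map
\begin{equation}\label{lift}
\lim_O\widehat Z^p\times_{\lim_{O'}r^*\widehat Z^p}\lim_{O'}r^*\widehat Z^q\longrightarrow(\lim_nZ_n)(N[O])
\end{equation}
over $\lim_O\widehat Z^p=\lim_nZ_n\langle t,O\rangle$. It remains to lift a given $z\in\lim_O\widehat Z^p$ to the source of \eqref{lift}.

Put $A^\epsilon=\fib(\lim_nM_n^\epsilon\to M_0^\epsilon)$. By the Milnor sequence in $D(\ZZ)$, this functor takes values in $D(\ZZ)_{\ge4}$. The obstruction to finding a section of $\widehat Z^q$ lies in $\pi_0\lim A^q[1]$. Two sections of $\widehat Z^p$ are homotopic if their difference in $\pi_0\lim A^p$ vanishes. The same statements hold after pullback along any monotone map. Write $r=r_1\circ r_2$ with $r_1$ and $r_2$ erasing. Since $r_1$ is erasing, $r_1^*\widehat Z^q$ has a section $w$. Since $r_2$ is erasing, the image of $r_2^*w$ in $\lim_{O'}r^*\widehat Z^p$ is homotopic to $r^*z$. This gives the lift and proves the claim.

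\emph{Step 2.} Let $(M_n)_{n\ge0}$ be a Postnikov pretower in $D(T)$, with limit $M$, and put $F_n=\fib(M\to M_n)$. Then $\lim F_n=0$, and $\fib(F_{n+1}\to F_n)\simeq\fib(M_{n+1}\to M_n)[-1]$ is concentrated in degree $n$. For $j\le k$, Step 1 applies to the tower $(F_n[-j])_{n\ge k}$ and gives $\pi_jF_k=0$. Hence $\tau_{\le k}M\simeq M_k$ for all $k$. Together with Corollary~\ref{acc}, this shows that $D(T)$ is left complete.
\end{proof}

\subsection{The three spaces}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix a finite poset $\Sigma$ with $B\Sigma\cong S^2$, and let $L$ be the Hopf line bundle on $B\Sigma$.

\emph{The space $T_1$.} Apply Construction~\ref{space} to $K_j=\Sigma^j$, where $r$ forgets the last factor. Let $L_j$ be the pullback of $L$ from the last factor. Then $e(V_j)$ generates $H^{2j}((S^2)^j,\ZZ)$. All assertions about $T_1$ follow from Corollary~\ref{acc} and Proposition~\ref{obstruction}.

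\emph{The space $T_2$.} We construct posets $K_j$, line bundles $L_j$ and classes $z_j\in h_0(BK_j)$ such that $z_j$ pairs nontrivially with
\[ e_j=\prod_{i\le j}(1-[L_i])\in KU^0(BK_j). \]
Start with $K_0=\{*\}$ and $z_0=1$. Given $K_j$ and $z_j$, apply Lemma~\ref{erase} twice. This gives erasing maps $K''\to K'\to K_j$ and a lift $z''\in h_0(BK'')$ of $z_j$. Put $K_{j+1}=K''\times\Sigma$, and let $L_{j+1}$ be the pullback of $L$. Choose $\beta\in KU_0(S^2)$ with $\langle1-[L],\beta\rangle=1$, and put $z_{j+1}=z''\times\beta$. Then $\langle e_{j+1},z_{j+1}\rangle=\langle e_j,z_j\rangle\ne0$.

The class $e_j$ is the class of the Koszul complex of $V_j$, so it would vanish if $V_j$ had a nowhere vanishing section. Thus no $V_j$ has such a section. Moreover, $K_{j+1}\to K_j$ is the composite of the erasing maps $K''\times\Sigma\to K'$ and $K'\to K_j$. Let $T_2$ be the space attached to this tower. All assertions about $T_2$ follow from Corollary~\ref{acc} and Propositions~\ref{obstruction} and~\ref{leftcomplete}.

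\emph{The space $T_3$.} We use the same tower as for $T_2$. Put
\[ T_3=\{x\}\sqcup\coprod_{j\ge0}K_j,\qquad U_j^\circ=\coprod_{k\ge j}K_k,\qquad U_j=\{x\}\cup U_j^\circ, \]
and let $\rho_j\colon U_j^\circ\to K_j$ be the projection. As a basis of the topology, take the sets $U_j$ and the sets $\rho_j^{-1}(O)$ for $O\subseteq K_j$ open. Every neighborhood of $x$ contains some $K_j$. So the first part of the proof of Proposition~\ref{obstruction} applies, with $U_j^\circ$, $U_{n+1}$ and $K_j$ in place of $T^{(j)}$, $W_n$ and $Q_t$. It shows that $\Shv_\infty(T_3)^\wedge$ is not Postnikov complete.

Let $A$ be an abelian sheaf on $T_3$. Each $a\in K_j$ has the smallest neighborhood $\rho_j^{-1}(O_a)$, so $R\Gamma(U_j^\circ,A)=R\lim_{a\in K_j}A_a$. The restriction to $U_{j+1}^\circ$ factors through $R\lim_{b\in K_{j+1}}A_{r(b)}$. Since $r$ is erasing, this restriction is zero on $H^n$ for $n\ge4$. Now take the colimit over $k$ of the Mayer--Vietoris sequences for $U_j=U_j^\circ\cup U_k$. For $n\ge1$ we obtain an exact sequence
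\[ \colim_kH^{n-1}(U_k^\circ,A)\to H^n(U_j,A)\to H^n(U_j^\circ,A). \]
For $n\ge5$ the first term vanishes, so the second map is injective. Hence $H^n(U_j,A)\to H^n(U_{j+1},A)$ is zero for all $n\ge5$, all $j$ and all $A$.

The $n$-th derived product of a family $(A_i)$ is the sheafification of $U\mapsto\prod_iH^n(U,A_i)$. For $n\ge5$, its stalk at $x$ vanishes by the previous paragraph. Its other stalks vanish because every other point has a smallest neighborhood.
\end{proof}

\end{document}
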